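# A short proof of the packing bound for grain errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gabrys, Yaakobi and Dolecek bounded the size of binary codes that correct $t$ overlapping grain errors. We prove their theorem, for all $n$ and $t$, in a few lines from the definitions. A separate short argument shows that the same bound holds for non-overlapping grains. Kashyap and Zémor conjectured this and proved it for $t\le 3$.

## 1. Introduction

Fix integers $n,t\ge1$ and write
$$V_s(k)=\sum_{j=0}^{\min\{s,k\}}\binom kj,\qquad V(k)=V_t(k).$$
The function $V$ is non-decreasing.

The set of *boundaries* of a word $x\in\{0,1\}^n$ is
$$T(x)=\{i\in\{2,\dots,n\}:x_i\ne x_{i-1}\}.$$
Put $\omega(x)=|T(x)|$, so that $x$ has $\omega(x)+1$ runs. Grain errors at a set $E\subseteq T(x)$ turn $x$ into the word $x^E$ given by
$$x^E_i=\begin{cases}x_{i-1},& i\in E,\\ x_i,& i\notin E.\end{cases}$$
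Equivalently, the bits in $E$ are flipped, as in [3, Definition 1]. The *error ball* of $x$ is
$$B(x)=\{x^E: E\subseteq T(x),\ |E|\le t\}.$$
A code *corrects $t$ grain errors* if the balls of its codewords are pairwise disjoint. Let $M(n,t)$ be the largest size of such a code.

The main theorem of Gabrys, Yaakobi and Dolecek, stated there for $t<n$, is the following.

**Theorem 1** ([3, Theorem 1]).
$$M(n,t)\le 2\sum_{k=0}^{n-1}\binom{n-1}{k}\frac1{V(k)}.$$

### Previous work

The proof in [3] follows the method of Kulkarni and Kiyavash [6] for deletion codes. It views a code as a hypergraph matching, passes to the dual of the linear relaxation, and gives each word $y$ the weight $1/|B(y)|$.

The substantial step is that grain errors do not increase the number of runs [3, Lemma 2]. To prove this, the authors take derivative sequences of the word and of the error vector, and reduce the claim to an inequality for the intersection of their supports. They then induct on the number of runs of ones in the error vector, splitting both sequences at each step.

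Fazeli, Vardy and Yaakobi [2] and Cullina and Kiyavash [1] developed the weighting method for general channels. To obtain Theorem 1 from their general bounds one still needs the lemma on runs. Kashyap and Zémor [5, Lemma 3.1] prove that lemma for non-overlapping grains, by a case analysis of how one grain acts on the derivative sequence. Sharper bounds, with longer proofs, are known for $t=1$ [1, 2] and for certain other parameters [9].

In the original *non-overlapping* model of Mazumdar, Barg and Kashyap [7], the ball $B(x)$ is replaced by its subset
$$\Phi(x)=\{x^E: E\subseteq T(x),\ |E|\le t,\ E\text{ contains no two consecutive integers}\}.$$
Upper bounds are harder in this model because the balls are smaller. Kashyap and Zémor conjectured that
$$\sum_{y\in\Phi(x)}\frac1{V(\omega(y))}\ge1\qquad\text{for every }x \tag{1}$$
[5, Conjecture 4.1]. This would extend Theorem 1 to non-overlapping grains. They proved (1) for $t\le3$, using explicit enumeration for $t=2,3$. I know of no earlier proof for $t\ge4$.

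### What is new

**A short proof of Theorem 1 (Section 2).** One observation replaces the inductive lemma: *the channel reads its input in non-decreasing order of position*. This treats all the errors at once, whether or not they are adjacent. The proof needs no derivative sequences, induction, case analysis or linear programming, and it quotes no result.

The weights are still those of [6, 3], and the final count is their weak duality step written out. The view of such errors as shifts of the index, or as paired insertions and deletions, goes back to Iyengar, Siegel and Wolf [4]. The conference version of [3] also stresses the analogy with deletions. The simplification lies in using this view to remove the lemma that makes up most of the proof in [3].

**A proof of the Kashyap–Zémor conjecture (Section 3).** The definitions of $T(x)$, $x^E$, $B(x)$ and $\Phi(x)$ make sense over any alphabet, as in Sharov and Roth [8].

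**Theorem 2.** *Inequality (1) holds for all $n,t\ge 1$, over any alphabet of size $q\ge2$. Consequently, if the sets $\Phi(x)$, $x\in C$, are pairwise disjoint, then*
$$|C|\le q\sum_{k=0}^{n-1}\binom{n-1}{k}\frac{(q-1)^k}{V(k)}.$$

Since $|\Phi(y)|\le V(\omega(y))$, this also proves [5, Conjecture 3.1], which states that $\sum_{y\in\Phi(x)}1/|\Phi(y)|\ge1$.

Section 4 gives a direct proof of the other result announced in the abstract of [3], that suitably ordered group codes correct one grain error. Sections 2, 3 and 4 are independent of one another.

## 2. Proof of Theorem 1

The word $x^E$ differs from $x$ exactly on $E$, so $|B(x)|=V(\omega(x))$.

The $i$-th symbol of $x^E$ is $x_{f(i)}$ with $f(i)\in\{i-1,i\}$, and so $f(i)\le i\le f(i+1)$. Thus $x^E$ is obtained from $x$ by omitting some symbols and repeating others in place. Neither operation increases the number of runs. Hence $|B(y)|\le|B(x)|$ for every $y\in B(x)$.

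If the balls $B(x)$, $x\in C$, are pairwise disjoint, it follows that
$$|C|=\sum_{x\in C}\ \sum_{y\in B(x)}\frac1{|B(x)|}\ \le\sum_{y\in\{0,1\}^n}\frac1{|B(y)|}=2\sum_{k=0}^{n-1}\binom{n-1}{k}\frac1{V(k)}.$$
The last equality holds because a binary word is specified freely by its first bit and its set of boundaries. ∎

## 3. Non-overlapping grains: proof of Theorem 2

Fix $x$, and put $T=T(x)$ and $k=|T|$. If $k=0$, then $\Phi(x)=\{x\}$ and (1) is an equality. Assume $k\ge1$.

We generate error patterns with a token that moves through $T\cup\{\infty\}$ while reading a string of bits. It starts at $\min T$ and follows this rule:

> At a position $i\in T$, on reading the bit $b$, mark $i$ if $b=1$. Then move to the least element of $T\cup\{\infty\}$ greater than $i+b$.

Once at $\infty$, the token stays there. It skips a boundary $j$ exactly when it has marked $j-1$.

Call a bit string *live* if the token is still in $T$ after reading it. Call it *terminal* if its last bit takes the token from $T$ to $\infty$. The *weight* of a string is its number of ones. Let $\ell_r$ be the number of terminal strings of length $r$ and weight at most $t$.

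**Step 1. Terminal strings give outputs with few boundaries.**

A terminal string of length $r$ and weight at most $t$ marks a set $E\subseteq T$ of size at most $t$ with no two consecutive elements. Thus $y=x^E$ lies in $\Phi(x)$.

Distinct terminal strings give distinct sets $E$, and hence distinct words $y$. Indeed, neither string is a prefix of the other, and at their first disagreement exactly one of them marks the current position.

We claim that $\omega(y)\le r$. At most $|E|$ boundaries $j$ of $y$ have $j-1\in E$. For any other boundary $j$ of $y$ we have $y_j\ne y_{j-1}=x_{j-1}$, which forces $j\in T\setminus E$. Since $j-1$ is unmarked, $j$ is one of the $r-|E|$ positions of $T$ that the token visited without marking. This proves the claim, and so
$$\sum_{y\in\Phi(x)}\frac1{V(\omega(y))}\ \ge\ \sum_{r=1}^{k}\frac{\ell_r}{V(r)}. \tag{2}$$

**Step 2. Strings of lower weight are at least as likely to be live.**

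The token's next position is non-decreasing in both its current position and the bit it reads. Therefore changing a $1$ to a $0$ in a live string leaves it live.

Fix a length $r$, and for $0\le j\le r$ let $p_j$ be the proportion of strings of weight $j$ that are live. For $j\geq1$, changing a uniformly chosen $1$ to $0$ in a uniformly random string of weight $j$ gives a uniformly random string of weight $j-1$. Hence $p_0\ge p_1\ge\dots\ge p_r$. (This is Sperner's classical shadow argument.)

Let $a_r$ and $a'_r$ count the live strings of length $r$ with weight at most $t$ and at most $t-1$, respectively. Adding the layer of weight $t$ to the lower layers cannot raise the proportion of live strings. Thus
$$\frac{a'_r}{V_{t-1}(r)}\ \ge\ \frac{a_r}{V(r)}. \tag{3}$$
If $t>r$, that layer is empty and equality holds.

**Step 3. The sum telescopes.**

A string of length $r+1$ is live or terminal exactly when its first $r$ bits form a live string. Separate these strings according to their last bit, and use (3) and Pascal's rule $V(r)+V_{t-1}(r)=V(r+1)$. This gives
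$$a_{r+1}+\ell_{r+1}=a_r+a'_r\ \ge\ a_r\,\frac{V(r+1)}{V(r)},$$
that is,
$$\frac{\ell_{r+1}}{V(r+1)}\ \ge\ \frac{a_r}{V(r)}-\frac{a_{r+1}}{V(r+1)}.$$

The empty string is live, so $a_0=V(0)=1$. The token leaves $T$ within $k$ steps, so $a_k=0$. Summing over $0\le r<k$ shows that the right side of (2) is at least $1$. This proves (1).

Finally, sum (1) over $x\in C$. The sets $\Phi(x)$ are disjoint, so $|C|\le\sum_y 1/V(\omega(y))$, where $y$ ranges over all words of length $n$. For each $m$, exactly $q\binom{n-1}{m}(q-1)^m$ words have $m$ boundaries. This gives the stated bound. ∎

## 4. Group codes

The proof of the next result in [3] combines the distance properties of Constantin–Rao codes with a criterion that treats Hamming distances $1$, $2$ and at least $3$ separately. It is shorter to decode directly.

**Proposition 3** ([3, Theorem 2]). *List the elements of an abelian group $A$ of order $n$ as $g_1=0,g_2,\dots,g_n$, in such a way that $g_i=-g_j$ implies $|i-j|\le1$. For each $a\in A$, the code*
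$$\Big\{x\in\{0,1\}^n:\sum_i x_ig_i=a\Big\}$$
*corrects one grain error.*

*Proof.* Given the received word $y$, compute $s=\sum_i y_ig_i-a$. If there was no error, then $s=0$. If there was an error at position $i\ge2$, then $s\neq0$, and either
$$s=g_i\ \text{ and }\ y_{i-1}=y_i=1,\qquad\text{or}\qquad s=-g_i\ \text{ and }\ y_{i-1}=y_i=0.$$
Each alternative holds for at most one index. Suppose the first held at $i$ and the second at $j$. Then $g_i=-g_j$, so the sets $\{i-1,i\}$ and $\{j-1,j\}$ would share a position, at which $y$ would be both $1$ and $0$. Hence $y$ determines the position of the error, and therefore the codeword. ∎
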